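\documentclass[reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Kl}{\operatorname{Kl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Convergence of Kloosterman paths and GRR estimates with scale-dependent exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partial sums of the Kloosterman sum $p^{-1/2}\sum_x e((ax+\bar x)/p)$ trace out a polygon in the plane. Kowalski and Sawin (2016) showed that, for random $a$, its finite-dimensional distributions converge to those of a random Fourier series. They left open the convergence in law as a continuous path, because their tightness argument needs unknown bounds for incomplete sums of length about $\sqrt p$. We prove this convergence, even in $r$-variation for the optimal range $r>2$. We determine the doubly exponential tail of the largest partial sum, in a range that is optimal up to an additive constant. We also prove convergence for moduli $p^n$ with any fixed $n\ge2$, previously known for $n\ge31$. In place of bounds for individual short sums, the proofs use the Garsia-Rodemich-Rumsey (GRR) inequality and a variant of it with a different exponent at each scale.
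\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, $q=p^n$, and $e(z)=e^{2\pi iz}$. For residues $a,b$ modulo $q$ with $p\nmid b$, the normalised Kloosterman sum is
\[
\Kl_q(a,b)=\frac1{\sqrt q}\sum_{1\le x<q,\ p\nmid x}e\Big(\frac{ax+b\bar x}{q}\Big),
\]
where $\bar x$ is the inverse of $x$ modulo $q$. It is a real number in $[-2,2]$. Starting from $0$ and joining consecutive partial sums by segments, one obtains a polygon in $\CC$. We parametrise it by $t\in[0,1]$, with equal time on each segment, and call the result the Kloosterman path $K_q(t;a,b)$.

Kowalski and Sawin \cite{KS16} studied the shape of this path for $q=p$, $b=1$ and a uniformly random unit $a$. They proved that its finite-dimensional distributions converge to those of
\begin{equation}\label{eq:limit}
K^\mu(t)=tX_0+\sum_{h\ne0}\frac{e(ht)-1}{2\pi ih}\,X_h .
\end{equation}
Here $(X_h)_{h\in\ZZ}$ are independent with law $\mu$, which in their case is the Sato-Tate measure $\mathrm{ST}=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$.

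This leaves the question whether the paths converge in law in $C[0,1]$, which is what one needs in order to treat functionals such as the largest partial sum. In \cite{KS16} the question is reduced to a power saving, on average over $a$, for incomplete sums over each interval of length close to $\sqrt p$. Such a bound is available for Birch sums, and for Kloosterman sums if one averages over \emph{both} $a$ and $b$. Convergence in law is proved there in those two cases (see also \cite[Chapter 6]{Kow21}). To our knowledge the original problem has remained open. We solve it here.

Write $\|f\|_{r\text{-var}}^r=\sup\sum_i|f(t_{i+1})-f(t_i)|^r$, the supremum being over partitions of $[0,1]$. Let $C^{0,\alpha}$ and $C^{0,r\text{-var}}$ be the closures of the Lipschitz paths starting at $0$ in the $\alpha$-H\"older norm and the $r$-variation norm. In the three theorems below, $b$ is an arbitrary deterministic unit, which may depend on $p$, and $a$ is uniform among the units.

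\begin{theorem}\label{thm:main}
As $p\to\infty$, the path $K_p(\cdot\,;a,b)$ converges in law to $K^{\mathrm{ST}}$ in $C[0,1]$. The convergence also holds in $C^{0,\alpha}$ for every $\alpha<1/4$, and in $C^{0,r\text{-var}}$ for every $r>2$.
\end{theorem}

The range of $r$ is optimal, see Remark \ref{rm:optimal}.

Our second result concerns the largest partial sum $M_p=\max_t|K_p(t;a,b)|$. Following work of Lamzouri \cite{Lam20} and Bonolis \cite{Bon22}, the tail of such maxima was determined by Autissier, Bonolis and Lamzouri \cite{ABL21} for many families of exponential sums. Their upper bound also relies on short sums, and for Kloosterman sums it is an average over $(a,b)$. We extend their estimate in two directions:\\
(i) no average over $b$ is taken;\\
(ii) the range of uniformity loses no multiple of $\log\log\log p$.

\begin{theorem}\label{thm:max}
There are absolute constants $B,C$ such that, for all large $p$ and all $B\le V\le\frac2\pi\log\log p-B$,
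\[
\exp\big(-Ce^{\pi V/2}\big)\le\pr(M_p>V)\le\exp\big(-C^{-1}e^{\pi V/2}\big).
\]
Moreover, $\ex M_p^k\to\ex\|K^{\mathrm{ST}}\|_\infty^k$ for every $k>0$.
\end{theorem}

The estimate cannot hold at $V=\frac2\pi\log\log p+B'$ for a large constant $B'$, since it would place the probability strictly between $0$ and $1/p$. So the range is optimal up to the value of $B$.

For $q=p^n$ with fixed $n\ge2$, Ricotta and Royer \cite{RR18} proved convergence in law when $(a,b)$ is random. The relevant measure $\nu$ is the law of a variable that equals $0$ with probability $1/2$, and otherwise equals $2\cos\Theta$ with a uniform angle $\Theta$. For fixed $b$, Ricotta, Royer and Shparlinski \cite{RRS20} obtained convergence when $n\ge31$. (The regime of fixed $p$ and $n\to\infty$ is treated in \cite{MZ23}.) We cover the remaining exponents.

\begin{theorem}\label{thm:powers}
Fix $n\ge2$. As $p\to\infty$, the path $K_{p^n}(\cdot\,;a,b)$ converges in law to $K^\nu$ in $C[0,1]$.
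\end{theorem}

The proofs have two ingredients. The first is a moment estimate. The method of \cite{KS16} gives
\[
\ex|K_p(t+\delta)-K_p(t)|^4\lesssim\delta^2+p^{-1/2}(\log p)^4 ,
\]
where $\lesssim$ denotes inequality up to a constant factor. Kolmogorov's criterion requires the bound $\delta^{1+\varepsilon}$, and the error term is too large for this at $\delta=p^{-1/2}$. We show that integration in $t$ gains a full factor $\delta$:
\begin{equation}\label{eq:intro}
\int_0^{1-\delta}\ex|K_p(t+\delta)-K_p(t)|^4\,dt\lesssim\delta^2+\delta\,p^{-1/2}(\log p)^2 .
\end{equation}
The Garsia-Rodemich-Rumsey (GRR) inequality \cite{GRR70} needs only such integrals. Averaging a short sum over its position is an old device, going back at least to Davenport and Erd\H os \cite{DE52}. Our observation is that this average suffices for tightness, and that it can be bounded using only correlations of complete sums.

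The second ingredient is taken from the work of Friz, Tran and Yuan \cite{FTY21} on Schramm-Loewner evolution. They prove a GRR inequality in which different contributions to an increment are integrated with different exponents, so that each is measured by the moment best suited to it. We apply this idea to the scales of a single variable. For Theorems \ref{thm:main} and \ref{thm:powers}, the exponent $4$ is enough at all scales. Theorem \ref{thm:max} needs moments of order up to $\log p$ at coarse scales, while the arithmetic error terms can be summed only if the order is much smaller at most scales. We therefore let the exponent decrease along the chaining.

Neither ingredient is specific to Kloosterman sums. Theorems \ref{thm:general} and \ref{thm:generalmax} apply to bounded families whose complete sums are real and independent up to a power saving. For example, the convergence in $C[0,1]$ and Theorem \ref{thm:max} remain true, with constants depending on $\varepsilon$, when $a$ is restricted to an interval of length at least $p^{1/2+\varepsilon}$.

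We do not know whether the H\"older exponent $1/4$ in Theorem \ref{thm:main} can be raised to $1/2$. By our method, any improvement would need better bounds for the higher moments in \eqref{eq:intro} at $\delta\approx p^{-1/2}$.

\section{A Garsia-Rodemich-Rumsey lemma with scale-dependent exponents}

We first recall the classical statement. For $\sigma\in(1/4,1)$ and continuous $f\colon[0,1]\to\CC$, let
\[
\|f\|_{W^{\sigma,4}}^4=\int_0^1\!\!\int_0^1\frac{|f(t)-f(s)|^4}{|t-s|^{1+4\sigma}}\,ds\,dt .
\]
The GRR inequality implies (see \cite[Corollaries A.2 and A.3]{FV10})
\begin{equation}\label{eq:grr}
\sup_{s\ne t}\frac{|f(t)-f(s)|}{|t-s|^{\sigma-1/4}}+\|f\|_{1/\sigma\text{-var}}\le C_\sigma\|f\|_{W^{\sigma,4}} .
\end{equation}
Consider a set of paths starting at $0$ on which the left-hand side is bounded. By the Arzel\`a-Ascoli theorem and interpolation \cite[Chapter 5]{FV10}, it is relatively compact in $C^{0,\alpha}$ for $\alpha<\sigma-1/4$, and in $C^{0,r\text{-var}}$ for $r>1/\sigma$.

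The version in \cite[Lemma 2.1]{FTY21} allows finitely many exponents, with a constant that depends on them. It is proved by comparing averages over shrinking boxes and applying H\"older's inequality to each contribution separately. We follow the same proof, with two changes. The constant must be independent of the number and size of the exponents. We also average twice, so that one average remains inside the norms. This will save a logarithm in the Fourier coefficients.

Let $\TT=\RR/\ZZ$ and let $\|\cdot\|_r$ be the norm of $L^r(\TT)$. For $0<\delta\le1$ put
\[
\Delta_\delta g(t)=g(t+\delta)-g(t),\qquad \mathcal A_\delta g(t)=\frac1\delta\int_0^\delta g(t+s)\,ds .
\]

\begin{lemma}\label{le:grr}
Let $g\in C(\TT)$, let $m\ge0$ be an integer, and set
\[
U_m=\mathcal A_{2^{-m}}g,\qquad U_\ell=\mathcal A_{2^{-\ell}}\Delta_{2^{-\ell}}g\quad(\ell>m).
\]
Then, for any exponents $r_\ell\in[1,\infty]$,
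\[
\|g\|_\infty\le\sum_{\ell\ge m}2^{\ell/r_\ell}\|U_\ell\|_{r_\ell}.
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $\|\mathcal A_\delta u\|_\infty\le\delta^{-1/r}\|u\|_r$. In particular, $\|\mathcal A_{2^{-m}}^2g\|_\infty$ is at most the first term of the sum.

Let $\delta=2^{-\ell}$ with $\ell>m$. The operators above commute, and $\mathcal A_{2\delta}=\mathcal A_\delta(1+\frac12\Delta_\delta)$. Hence
\[
\mathcal A_{2\delta}^2g-\mathcal A_\delta^2g=(1+\tfrac14\Delta_\delta)\,\mathcal A_\delta U_\ell .
\]
The operator $1+\frac14\Delta_\delta$ is a convex combination of two translations. So the right-hand side is bounded by $2^{\ell/r_\ell}\|U_\ell\|_{r_\ell}$. Sum over $\ell$ and use that $\mathcal A_\delta^2g\to g$ uniformly as $\delta\to0$.
\end{proof}

\begin{remark}
When all $r_\ell$ equal $r$, this is the usual embedding of the Besov space $B^{1/r}_{r,1}$ into $L^\infty$.
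\end{remark}

\section{Convergence of Kloosterman paths}\label{sec:convergence}

We work with a general random function $\varphi\colon\ZZ/q\ZZ\to\CC$, where $q\ge3$. Its complete sums are
\[
Y_h=\frac1{\sqrt q}\sum_{x\bmod q}\varphi(x)e(-hx/q),\qquad h\in\ZZ,
\]
and its path is
\[
F(t)=\sqrt q\int_0^t\varphi(\lfloor qs+\tfrac12\rfloor)\,ds .
\]
The $h$-th Fourier coefficient of $F'$ is $s_hY_h$, where $s_0=1$ and $s_h=\frac{\sin(\pi h/q)}{\pi h/q}$ for $h\neq0$. Therefore
\begin{equation}\label{eq:FG}
F(t)=tY_0+G(t)-G(0),\qquad G(t)=\sum_{h\ne0}\frac{s_hY_h}{2\pi ih}\,e(ht).
\end{equation}
The series converges absolutely, since $|s_h|\le\min(1,q/|h|)$.

Fix $N>0$, $A\ge1$, $\eta\in(0,1]$, and a symmetric probability measure $\mu$ on $[-N,N]$. We call $\varphi$ \emph{admissible} if the following conditions hold. They are modelled on the assumptions of \cite{ABL21}, without the one on short sums.
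\begin{itemize}
\item[(A1)] We have $|\varphi|\le A$, and $Y_h\in[-N,N]$ for all $h$.
\item[(A2)] Let $(X_h)_{h\in\ZZ/q\ZZ}$ be independent with law $\mu$. For all $k\ge1$ and all $h_1,\dots,h_k$, not necessarily distinct,
\[
\big|\ex[Y_{h_1}\cdots Y_{h_k}]-\ex[X_{h_1}\cdots X_{h_k}]\big|\le A^kq^{-\eta}.
\]
\end{itemize}
From now on, constants may depend on $N,A,\eta,\mu$, but not on $q$.

In the Kloosterman case we take $\varphi(x)=e((ax+b\bar x)/q)$ for units $x$, and $\varphi(x)=0$ otherwise. Then
\[
Y_h=\Kl_q(a-h,b)=\Kl_q(b(a-h),1),
\]
and (A1) holds with $N=2$. The $j$-th positive integer prime to $p$ is $jp/(p-1)+O(1)$, so
\begin{equation}\label{eq:KF}
\sup_{t\in[0,1]}|K_q(t;a,b)-F(t)|\lesssim q^{-1/2}.
\end{equation}

For prime moduli we use the following known consequence of Deligne's theorem and Katz's computation of monodromy groups.

\begin{lemma}[\cite{Kat88,FKM15}, see also \cite{KS16,ABL21}]\label{le:katz}
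Let $(X_h)_{h\in\FF_p}$ be independent with law $\mathrm{ST}$. There is an absolute constant $C$ such that, for all $k\ge1$ and $\xi,h_1,\dots,h_k\in\FF_p$,
\[
\bigg|\frac1p\sum_{a\in\FF_p}e\Big(\frac{\xi a}p\Big)\prod_{i=1}^k\Kl_p(a-h_i,1)-1_{\xi=0}\,\ex\prod_{i=1}^kX_{h_i}\bigg|\le C^kp^{-1/2}.
\]
\end{lemma}

The dependence on $k$ is sometimes left implicit, so we recall where it comes from. The underlying sheaf has rank $2^k$. It has at most $k$ finite singularities, all tame, and its breaks at infinity are at most $1$. By the Euler-Poincar\'e formula, its first compactly supported cohomology group has dimension at most $(k+1)2^k$. The singular points contribute at most $k2^k$ to the sum.

Now let $a$ be uniform on a set $I\subseteq\FF_p$. Expand $1_I$ in additive characters and substitute $a\mapsto\bar ba$. Lemma \ref{le:katz} then bounds the error in (A2) by
\[
C^kp^{-1/2}\,\frac1{|I|}\sum_{\xi\in\FF_p}\Big|\sum_{a\in I}e(\xi a/p)\Big| .
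\]
Thus the Kloosterman family is admissible with $\mu=\mathrm{ST}$ and $\eta=1/2$ when $I=\FF_p^\times$. When $I$ is an interval, the sum over $\xi$ is $O(p\log p)$. So the family is admissible with $\eta=\varepsilon/2$ if $I$ is an interval of length at least $p^{1/2+\varepsilon}$.

We can now state the moment estimate, whose proof is given in Section \ref{sec:moment}. For $c\in\ell^1(\ZZ)$ write
\[
\|c\|_*^2=\sum_{u\bmod q}\Big(\sum_{h\equiv u}|c_h|\Big)^2 ,
\]
and note that $\|c\|_{\ell^2}\le\|c\|_*$.

\begin{proposition}\label{pr:moment}
Let $\varphi$ be admissible, let $c\in\ell^1(\ZZ)$ be deterministic, and let $P(t)=\sum_hc_hY_he(ht)$. For all integers $k\ge1$,
\[
\ex\|P\|_{2k}^{2k}\le(Ck)^k\|c\|_*^{2k}+C^kq^{-\eta}\,\|c\|_{\ell^1}^{2k-2}\,\|c\|_{\ell^2}^2,
\]
where $C$ depends only on $A$ and $N$.
\end{proposition}

\subsection{Convergence for general families}

The function $\Delta_\delta G$ has the form of $P$, with
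\begin{equation}\label{eq:w}
|c_h|\le w(h):=\min\big(\delta,\ |h|^{-1},\ qh^{-2}\big),\qquad w(0):=\delta.
\end{equation}
We have $\|w\|_{\ell^1}\lesssim\log q$ and $\|w\|_{\ell^2}^2\lesssim\delta$. In each residue class modulo $q$, the terms other than one nearest to $0$ contribute $O(1/q)$ to the sum of $w$. Hence $\|w\|_*^2\lesssim\delta+1/q$. For admissible $\varphi$, Proposition \ref{pr:moment} with $k=2$ gives
\begin{equation}\label{eq:fourth}
\ex\|\Delta_\delta G\|_4^4\lesssim\delta^2+\delta\,q^{-\eta}(\log q)^2,\qquad 1/q\le\delta\le1 .
\end{equation}

\begin{theorem}\label{thm:general}
Consider admissible functions $\varphi$ with fixed $N,A,\eta,\mu$ and with $q\to\infty$. Then $F$ converges in law to $K^\mu$ in $C^{0,\alpha}$ for every $\alpha<\eta/4$, and in particular in $C[0,1]$.

The same is true if (A2) is replaced by the following two assumptions: \eqref{eq:fourth} holds, and the finite-dimensional distributions of $(Y_h)_{h\in\ZZ}$ converge to those of $\mu^{\otimes\ZZ}$.
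\end{theorem}

\begin{proof}
We have seen that admissibility implies \eqref{eq:fourth}. It implies the convergence of $(Y_h)$ by the method of moments. So it suffices to prove the second statement.

\textbf{Part 1.} We prove tightness. Let $0<\eta'<\eta$. For $\delta\ge1/q$ we have $q^{-\eta}(\log q)^2\lesssim\delta^{\eta'}$. For $\delta\le1/q$, (A1) gives $\|\Delta_\delta G\|_\infty\lesssim\delta\sqrt q\le\sqrt\delta$. Hence $\ex\|\Delta_\delta G\|_4^4\lesssim\delta^{1+\eta'}$ for all $\delta\in(0,1]$. By \eqref{eq:FG},
\begin{equation}\label{eq:sobolev}
\ex\|F\|_{W^{\sigma,4}}^4\lesssim1+\int_0^1\ex\|\Delta_\delta G\|_4^4\,\frac{d\delta}{\delta^{1+4\sigma}} .
\end{equation}
This is bounded uniformly in $q$ when $4\sigma<1+\eta'$. Tightness follows from \eqref{eq:grr}.

\textbf{Part 2.} We identify the limit. The functionals
\[
L_h(f)=f(1)-f(0)+2\pi ih\int_0^1f(t)e(-ht)\,dt,\qquad h\in\ZZ,
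\]
are continuous on $C[0,1]$ and separate the paths starting at $0$. Their joint law therefore determines the law of such a path. Integration by parts gives $L_h(F)=s_hY_h$, and $s_h\to1$ for fixed $h$. So for any subsequential limit $K$, the variables $X_h=L_h(K)$ are independent with law $\mu$. This proves convergence in law.

Finally, $K(t)-tX_0$ is continuous on $\TT$ and has Fourier coefficients $X_h/(2\pi ih)$ for $h\ne0$. By Fej\'er's theorem, $K$ is the Ces\`aro sum of \eqref{eq:limit}. That series converges in $L^2(\pr)$ for each $t$, so $K$ is a continuous version of $K^\mu$.
\end{proof}

\subsection{Prime moduli}

Theorem \ref{thm:general} and \eqref{eq:KF} already answer the question of Kowalski and Sawin. To reach the exponents in Theorem \ref{thm:main}, we add a direct estimate for small $\delta$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that for every $\varepsilon\in(0,1)$,
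\begin{equation}\label{eq:sharp}
\ex\|\Delta_\delta G\|_4^4\le C_\varepsilon\delta^{2-\varepsilon},\qquad0<\delta\le1 .
\end{equation}
For $\delta\ge p^{-1/2}$ this follows from \eqref{eq:fourth} with $\eta=1/2$. For $\delta\le1/p$ it follows from $\|\Delta_\delta G\|_\infty\lesssim\sqrt\delta$.

In the remaining range put $L=\lfloor p\delta\rfloor\in[1,\sqrt p\,]$ and $S(y)=\sum_{j=1}^L\varphi(y+j)$. If $y=\lfloor pt+\frac12\rfloor$, then
\[
\Delta_\delta G(t)=p^{-1/2}\big(S(y)+O(1)\big).
\]
By positivity we may include $a=0$ in the average. Orthogonality in $a$ gives
\[
\frac1{p^2}\sum_{a,y\in\FF_p}|S(y)|^4=\sum_{\substack{1\le j_1,\dots,j_4\le L\\ j_1+j_2\equiv j_3+j_4}}\frac1p\sum_{y\ne-j_1,\dots,-j_4}e\Big(\frac{bR(y)}p\Big),
\]
where $R$ is the rational function over $\FF_p$ defined by
\[
R(y)=\frac1{y+j_1}+\frac1{y+j_2}-\frac1{y+j_3}-\frac1{y+j_4}.
\]
There are at most $L^3$ tuples in the sum. For at most $2L^2$ of them, $(j_3,j_4)$ is a permutation of $(j_1,j_2)$. For every other tuple, $R$ has between one and four poles, all simple. The sum over $y$ is then $O(\sqrt p)$ by Weil's bound for rational functions (see \cite{MM91}). The total is $O(L^2+L^3p^{-1/2})=O(L^2)$. Thus $\ex\|\Delta_\delta G\|_4^4\lesssim L^2/p^2\le\delta^2$, which proves \eqref{eq:sharp}.

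By \eqref{eq:sobolev}, $\ex\|F\|^4_{W^{\sigma,4}}$ is bounded uniformly in $p$ for each $\sigma<1/2$. Moreover,
\begin{equation}\label{eq:reparam}
K_p(t;a,b)=F\Big(\frac{1/2+(p-1)t}{p}\Big),
\end{equation}
so the H\"older and variation norms of $K_p$ are at most those of $F$. Taking $\sigma$ close to $1/2$ in \eqref{eq:grr} gives tightness in the stated spaces. The limit is identified by Theorem \ref{thm:general} and \eqref{eq:KF}.
\end{proof}

\begin{remark}\label{rm:optimal}
The theorem fails for $r\le2$. Every path satisfies
\[
\int_0^{1-\delta}|\Delta_\delta f|^2\,dt\le\delta\|f\|_{2\text{-var}}^2,
\]
so this integral is $o(\delta)$ when $f\in C^{0,2\text{-var}}$. On the other hand, let $g(t)=K^{\mathrm{ST}}(t)-tX_0$, viewed on $\TT$. By Parseval's identity,
\[
\|\Delta_\delta g\|_2^2=\sum_{h\ne0}\frac{\sin^2(\pi h\delta)}{\pi^2h^2}X_h^2 .
\]
This has mean $\delta-\delta^2$ and variance $O(\delta^3)$. Hence $K^{\mathrm{ST}}\notin C^{0,2\text{-var}}$ almost surely.
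\end{remark}

\subsection{Prime power moduli}

Let $q=p^n$ with $n\ge2$ fixed. Here (A2) is not available, because $Y_h$ and $Y_{h'}$ are dependent when $h\equiv h'\pmod p$. We use the following substitute. Estimates of this kind are due to Ricotta and Royer \cite{RR18}, and the appendix contains a proof of the form we need.

\begin{lemma}\label{le:powers}
As $p\to\infty$, the finite-dimensional distributions of $(Y_h)_{h\in\ZZ}$ converge to those of $\nu^{\otimes\ZZ}$. Moreover, if one of the integers $h_1,\dots,h_4$ is incongruent modulo $p$ to each of the other three, then $|\ex[Y_{h_1}Y_{h_2}Y_{h_3}Y_{h_4}]|\le C/p$ with an absolute constant $C$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
By Theorem \ref{thm:general}, Lemma \ref{le:powers} and \eqref{eq:KF}, it suffices to prove \eqref{eq:fourth} with $\eta=1/n$. With $w$ as in \eqref{eq:w}, expanding the fourth power and integrating in $t$ gives
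\begin{multline*}
\ex\|\Delta_\delta G\|_4^4\le\sum_{h,u,v\in\ZZ}w(h)w(h+u)w(h+v)w(h+u+v)\\
\times\big|\ex[Y_hY_{h+u}Y_{h+v}Y_{h+u+v}]\big| .
\end{multline*}
Suppose that $p\nmid uv$. Among the residues $0,u,v,u+v$ modulo $p$, the first is repeated only if $u\equiv-v$, and the second only if $u\equiv v$. Both cannot happen, since $p$ is odd. So the expectation is $O(1/p)$ by Lemma \ref{le:powers}. If $p\mid uv$, we bound it by $16$.

Put $\rho=w*w$. For fixed $u$, the weights sum over $h,v$ to $\rho(u)^2$. By the symmetry between $u$ and $v$,
\[
\ex\|\Delta_\delta G\|_4^4\lesssim\frac1p\sum_u\rho(u)^2+\sum_{p\mid u}\rho(u)^2 .
\]
The sequence $w$ is a nonnegative combination of indicators of symmetric intervals. Hence $\rho$ is even and nonincreasing in $|u|$, and the last sum is at most $\rho(0)^2+p^{-1}\sum_u\rho(u)^2$. Finally,
\[
\rho(0)=\|w\|_{\ell^2}^2\lesssim\delta,\qquad\sum_u\rho(u)^2\le\|w\|_{\ell^1}^2\|w\|_{\ell^2}^2\lesssim\delta(\log q)^2 .
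\]
Since $1/p=q^{-1/n}$, this gives \eqref{eq:fourth}.
\end{proof}

\section{Large values}

We now prove a general form of Theorem \ref{thm:max}. This is where the freedom in the exponents of Lemma \ref{le:grr} is needed. Let $M=\max_{t\in[0,1]}|F(t)|$.

\begin{theorem}\label{thm:generalmax}
Let $\varphi$ be admissible, and suppose that
\begin{equation}\label{eq:edge}
\mu\big([N(1-\varepsilon),N]\big)\ge\varepsilon^A/A\qquad\text{for all }\varepsilon\in(0,1].
\end{equation}
There are constants $B,C$ such that, for large $q$ and $B\le V\le\frac N\pi\log\log q-B$,
\[
\exp\big(-Ce^{\pi V/N}\big)\le\pr(M>V)\le\exp\big(-C^{-1}e^{\pi V/N}\big).
\]
\end{theorem}

As in \cite{Lam20,ABL21}, and in earlier work on character sums \cite{MV79,BGGK18}, we separate low and high frequencies. Let $G_{>H}$ be the part of the series for $G$ with $|h|>H$.

\begin{proposition}\label{pr:tail}
Let $\varphi$ be admissible. There is a constant $C_0$ such that, for large $q$ and every $H=2^m$ with $1\le H\le\frac\eta{20}\log q$,
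\[
\pr\big(\|G_{>H}\|_\infty>C_0\big)\le2^{1-H}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{le:grr} to $g=G_{>H}$, and write $D_\ell=2^{\ell/r_\ell}\|U_\ell\|_{r_\ell}$.

\textbf{Step 1.} For $2^\ell>q$ take $r_\ell=\infty$. The Lipschitz constant of $g$ is at most $A\sqrt q+(2H+1)N$. So these scales contribute $O(1)$ to $\sum_\ell D_\ell$.

\textbf{Step 2.} Let $H\le2^\ell\le q$. The operator $\mathcal A_\delta$ multiplies the $h$-th Fourier coefficient by a number of modulus at most $\min(1,1/(\delta|h|))$. Hence $U_\ell=\sum_hc_hY_he(h\,\cdot)$ with
\[
|c_h|\le\min\big(2^{-\ell},\,2^\ell h^{-2}\big).
\]
For $\ell=m$ we have used that only frequencies $|h|>2^m$ occur. It follows that $\|c\|_{\ell^1}\lesssim1$ and
\[
\|c\|_*^2\le\|c\|_{\ell^1}\max_u\sum_{h\equiv u}|c_h|\lesssim2^{-\ell}+2^\ell q^{-2}\lesssim2^{-\ell}.
\]
If $r_\ell=2k$, Proposition \ref{pr:moment} gives
\begin{equation}\label{eq:D}
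\ex D_\ell^{2k}\le2^\ell(C_*k2^{-\ell})^k+C_*^kq^{-\eta},
\end{equation}
with $C_*$ independent of $k$, $\ell$, $H$ and $q$.

\textbf{Step 3.} Index the scales of Step 2 by $j=\ell-m+1\ge1$, and choose
\[
r_\ell=2k_j,\qquad k_j=8\lceil H/j\rceil .
\]
Fix $\Lambda$ such that $16C_*j^42^{-j/2}\le\Lambda^2$ for all $j\ge1$. In particular $C_*\le\Lambda^2$. Since $k_j\le8H$, we have $k_j2^{-\ell}\le16\cdot2^{-j}$. Markov's inequality and \eqref{eq:D} now yield
\[
\pr(D_\ell>\Lambda j^{-2})\le H2^j\,2^{-jk_j/2}+j^{4k_j}q^{-\eta}.
\]
We have $jk_j/2\ge4\max(H,j)\ge2H+2j$, so the first term is at most $2^{-H-j}$. For the second term, the inequality $j^{1/j}\le e^{1/e}$ gives $j^{4k_j}\le j^{32}e^{12H}$. Summing over $j\le1+\log_2q$, we find that $D_\ell\le\Lambda j^{-2}$ at all these scales, except with probability at most
\[
2^{-H}+C(\log q)^{33}e^{12H}q^{-\eta}.
\]
For large $q$ and $H\le\frac\eta{20}\log q$, this is at most $2^{1-H}$. Since $\sum_jj^{-2}<\infty$, the proposition follows.
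\end{proof}

\begin{remark}
With a single exponent $2k$, the bound \eqref{eq:D} gives a tail $e^{-cH}$ only if $k\gtrsim H$. The arithmetic errors from the $\log q$ scales then add up to about $q^{-\eta/(2k)}\log q$. This would restrict us to $H\lesssim\log q/\log\log q$, and would cost a term $\log\log\log q$ in the range of $V$.
\end{remark}

For the low frequencies we use a deterministic inequality. It is due to Autissier, Bonolis and Lamzouri \cite{ABL21}, and we give a short proof of the form we need.

\begin{lemma}\label{le:low}
For $H\ge1$, $t\in\RR$ and real numbers $y_h\in[-1,1]$,
\[
\bigg|\sum_{1\le|h|\le H}y_h\frac{e(ht)-1}h\bigg|\le2\log H+4 .
\]
\end{lemma}

\begin{proof}
Choose $\theta$ such that the sum multiplied by $e^{i\theta}$ is nonnegative, and take real parts. With $x=2\pi t$, the terms $h$ and $-h$ together contribute at most
\[
\frac2h\max\big(|\cos\theta|(1-\cos hx),\ |\sin\theta\sin hx|\big)\le\frac2h\big(1-|\cos\theta|\cos hx\big).
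\]
For the second entry of the maximum, this is the Cauchy-Schwarz inequality. Now sum over $h$ and use Young's classical inequality $\sum_{1\le h\le H}h^{-1}\cos hx\ge-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generalmax}]
Throughout, $H$ is a power of two with $1\le H\le c\log q$, where $c>0$ is a sufficiently small constant.

\textbf{Part 1.} By \eqref{eq:FG} and Lemma \ref{le:low},
\[
M\le N+\frac N\pi(\log H+2)+2\|G_{>H}\|_\infty .
\]
So Proposition \ref{pr:tail} gives a constant $C_1$ with
\[
\pr\Big(M>\frac N\pi\log H+C_1\Big)\le2^{1-H}.
\]
Take the largest power of two $H$ with $\frac N\pi\log H+C_1\le V$. It is comparable to $e^{\pi V/N}$, and it lies in $[2,c\log q]$ if $B$ is large. This proves the upper bound.

\textbf{Part 2.} For the lower bound we tilt the measure by a nonnegative polynomial, in the manner of a Riesz product. Let $h$ range over the odd integers with $|h|\le H$, and put
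\begin{gather*}
Z_h=\operatorname{sgn}(h)Y_h,\qquad d_h=\big\lceil(H/|h|)^{1/2}\big\rceil,\\
T=\sum_h\frac{N-Z_h}{|h|},\qquad W=\prod_h\Big(1+\frac{Z_h}N\Big)^{d_h}.
\end{gather*}
Then $T\ge0$, $\sum_hd_h\le8H$ and $0\le W\le2^{8H}$. Let $T^*$ and $W^*$ be the same expressions with $X_h$ in place of $Y_h$. The indices are distinct modulo $q$, so the variables $\operatorname{sgn}(h)X_h$ are independent with law $\mu$. Jensen's inequality gives $\ex W^*\ge1$.

Let $X$ have law $\mu$, and let $\xi=(N-X)/(2N)\in[0,1]$. For $d\ge1$, \eqref{eq:edge} gives
\[
\ex(1-\xi)^d\ge\tfrac12\,\pr\big(\xi\le\tfrac1{2d}\big)\gtrsim d^{-A}.
\]
Splitting at $\xi=d^{-1/2}$, we obtain
\[
\ex[\xi(1-\xi)^d]\le d^{-1/2}\,\ex(1-\xi)^d+e^{-\sqrt d}\lesssim d^{-1/2}\,\ex(1-\xi)^d .
\]
Since $1+X/N=2(1-\xi)$, independence yields
\[
\frac{\ex[W^*T^*]}{\ex W^*}\lesssim\sum_h\frac{d_h^{-1/2}}{|h|}\le\sum_h\frac{(|h|/H)^{1/4}}{|h|}\lesssim1 .
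\]

Both $W$ and $WT$ are polynomials in $(Y_h)$ of degree at most $8H+1$, and the moduli of their coefficients sum to at most $e^{O(H)}$. By (A2), their expectations differ from those of $W^*$ and $W^*T^*$ by at most $e^{O(H)}q^{-\eta}$. This is below $1/2$ when $c$ is small and $q$ is large. Hence $\ex W\ge1/2$ and $\ex[WT]\le C_2\,\ex W$ for some constant $C_2$. By Markov's inequality, $\ex[W1_{T\le2C_2}]\ge1/4$. Consequently,
\[
\pr(T\le2C_2)\ge2^{-8H-2}.
\]

\textbf{Part 3.} By \eqref{eq:FG},
\[
\Im F(1/2)=\frac1\pi\sum_{h\text{ odd}}\frac{s_hY_h}h ,
\]
where the sum now runs over all odd integers. Since $s_h=1+O(h^2/q^2)$, the terms with $|h|\le H$ contribute $\frac N\pi\log H-T/\pi+O(1)$. The terms with $H<|h|\le16H$ contribute $O(1)$. The rest is bounded by $2\|G_{>16H}\|_\infty$. Part 2 and Proposition \ref{pr:tail} thus give a constant $C_3$ with
\[
\pr\Big(M\ge\frac N\pi\log H-C_3\Big)\ge2^{-8H-2}-2^{1-16H}\ge2^{-8H-3}.
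\]
Take the smallest power of two $H$ with $\frac N\pi\log H-C_3>V$. It is again comparable to $e^{\pi V/N}$, and it is at most $c\log q$ if $B$ is large. This proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The Sato-Tate measure satisfies \eqref{eq:edge} with $N=2$ and $A$ large enough. By \eqref{eq:reparam} and $\varphi(0)=0$, we have $M_p=M$. The tail estimate is therefore a case of Theorem \ref{thm:generalmax}.

At the upper end of the range, that estimate gives $\pr(M_p>V)\le p^{-c}$ for some $c>0$. Also $M_p\lesssim\log p$ for every $a$, by \eqref{eq:FG}. Together with the tail estimate, this shows that every moment of $M_p$ is bounded uniformly in $p$. The convergence of moments now follows from Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Proposition \ref{pr:moment}}\label{sec:moment}

Let $P^*(t)=\sum_hc_hX_he(ht)$, where $X_h$ is as in (A2) and depends only on $h$ modulo $q$. We compare $P$ with $P^*$, and then estimate $P^*$.

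Since the $Y_h$ are real, integration in $t$ gives
\[
\|P\|_{2k}^{2k}=\sum_{h_1+\dots+h_k=h_{k+1}+\dots+h_{2k}}c_{h_1}\cdots c_{h_k}\,\overline{c_{h_{k+1}}\cdots c_{h_{2k}}}\;Y_{h_1}\cdots Y_{h_{2k}},
\]
and likewise for $P^*$. The linear constraint on the frequencies is what we gain over an estimate at fixed $t$. By (A2),
\[
\big|\ex\|P\|_{2k}^{2k}-\ex\|P^*\|_{2k}^{2k}\big|\le A^{2k}q^{-\eta}\sum_{h_1+\dots+h_k=h_{k+1}+\dots+h_{2k}}|c_{h_1}\cdots c_{h_{2k}}| .
\]
The last sum equals $\|Q\|_{2k}^{2k}$ for $Q(t)=\sum_h|c_h|e(ht)$. By Parseval's identity,
\[
\|Q\|_{2k}^{2k}\le\|Q\|_\infty^{2k-2}\|Q\|_2^2=\|c\|_{\ell^1}^{2k-2}\|c\|_{\ell^2}^2 .
\]
This gives the second term of the proposition.

For fixed $t$, write $P^*(t)=\sum_{u\bmod q}\gamma_uX_u$ with $\gamma_u=\sum_{h\equiv u}c_he(ht)$. Then $\sum_u|\gamma_u|^2\le\|c\|_*^2$. The variables $X_u$ are independent, symmetric and bounded by $N$. Khintchine's inequality, applied conditionally on their absolute values, gives
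\[
\ex|P^*(t)|^{2k}\le(CN^2k)^k\|c\|_*^{2k}
\]
with an absolute constant $C$. Integrating in $t$ completes the proof. \qed

\appendix

\section{Appendix: Proof of Lemma \ref{le:powers}}

We use Sali\'e's evaluation of Kloosterman sums modulo $q=p^n$, $n\ge2$ (see \cite[Chapter 12]{IK04}). It states that $Y_h=0$ unless $b(a-h)$ is a nonzero square modulo $p$. In that case, if $v^2\equiv b(a-h)\pmod q$, then
\[
Y_h=\zeta+\zeta^{-1},\qquad\zeta=\omega_q(v)\,e(2v/q),
\]
where $\omega_q(v)$ has modulus $1$ and depends on $v$ only modulo $p$.

\textbf{Step 1.} Let $g_1,\dots,g_l\in\FF_p$ be distinct, and let $1\le d<p$. Call $a\in\FF_p$ \emph{exceptional} if there are $v_j\in\FF_p^\times$ with $v_j^2=b(a-g_j)$, and integers $|m_j|\le d$, not all zero, such that $\sum_jm_j/v_j=0$. We claim that the number of exceptional $a$ is bounded in terms of $l$ and $d$.

Fix $(m_j)$ and consider the polynomial
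\[
\prod_{\epsilon\in\{\pm1\}^l}\Big(\sum_j\epsilon_jm_j\prod_{i\ne j}w_i\Big)
\]
in indeterminates $w_1,\dots,w_l$. It is even in each $w_i$. Substituting $w_i^2=b(T-g_i)$ turns it into a polynomial in $\FF_p[T]$ of degree at most $l2^l$. This polynomial vanishes at every $a$ that is exceptional with coefficients $(m_j)$. The elements $b(T-g_i)$ are multiplicatively independent modulo squares in $\FF_p(T)$, so their inverse square roots are linearly independent over $\FF_p(T)$. Hence no factor of the product is zero, and the polynomial is nonzero. The claim follows.

\textbf{Step 2.} Suppose that $b(a-h_i)\equiv v_i^2\pmod q$ with $p\nmid v_i$, for $i=1,\dots,k$. Replacing $a$ by $a+p^{n-1}z$ preserves its law and its class modulo $p$. It replaces $v_i$ by $v_i+p^{n-1}bz\,\overline{2v_i}$, and so it multiplies $\zeta_i$ by $e(bz\bar v_i/p)$. Therefore a monomial $\prod_i\zeta_i^{m_i}$ averages to zero over $z\bmod p$, unless
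\begin{equation}\label{eq:relation}
\sum_im_i\bar v_i\equiv0\pmod p .
\end{equation}

\textbf{Step 3.} Consider $Y_{h_1}Y_{h_2}Y_{h_3}Y_{h_4}$ as in the lemma. If some $b(a-h_i)$ is not a nonzero square modulo $p$, the product vanishes. Otherwise it is a sum of $16$ monomials with $m_i=\pm1$. If $h_i\equiv h_j\pmod p$, then $v_i\equiv\pm v_j\pmod p$, and we collect such terms in \eqref{eq:relation}. The residue that occurs only once keeps the coefficient $\pm1$. By Step 1, the relation can hold for only $O(1)$ classes of $a$ modulo $p$. This gives the bound $C/p$.

Finally, fix distinct integers $h_1,\dots,h_k$ and exponents $d_i\ge1$, and let $p$ be large. By Weil's bound for character sums \cite[Chapter 11]{IK04}, all $b(a-h_i)$ are nonzero squares modulo $p$ with probability $2^{-k}+O(p^{-1/2})$. On this event, expand $\prod_i(\zeta_i+\zeta_i^{-1})^{d_i}$. By Steps 1 and 2, outside $O(1)$ classes of $a$ modulo $p$ only the constant term survives the average over $z$. Hence
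\[
\ex\prod_{i=1}^kY_{h_i}^{d_i}\longrightarrow\prod_{i=1}^k\tfrac12\,\ex(2\cos\Theta)^{d_i}=\prod_{i=1}^k\int x^{d_i}\,d\nu(x).
\]
The variables are bounded, so their joint laws converge. \qed

\end{document}
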